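\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Extremal Point Sets for Multivariate Regression Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regression depth of a $k$-flat, with respect to $n$ points in $\R^d$, is the smallest number of points in a double wedge bounded by a hyperplane through the flat and a vertical hyperplane. Bern and Eppstein showed that some $k$-flat always has depth at least $n/R(d,k)$, and conjectured that the best constant is $R(d,k)=(k+1)(d-k)+1$. This value is known to suffice, but for $0<k<d-1$ it was known to be necessary only for lines in $\R^3$. We prove that it is asymptotically optimal for every fixed $k$, and more generally for $k=o(d^{1/3})$. We also prove the conjecture exactly for $k=1$ and $k=d-2$, and hence for all flats in dimension at most four.
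\end{abstract}

\section{Introduction}

Multivariate regression fits a $k$-dimensional flat to data in $\R^d$, so as to predict $d-k$ dependent variables from $k$ independent ones. A robust way to judge such a fit is to count how many data points must be discarded before the flat can be turned to a vertical position, where it predicts nothing. This count is the {\em regression depth}. It was defined for hyperplanes by Rousseeuw and Hubert~\cite{RH} and for flats of every dimension by Bern and Eppstein~\cite{BE}.

The main theorem of Bern and Eppstein says that any $n$ points admit a $k$-flat of depth at least $n/R(d,k)$, for a constant $R(d,k)$. They conjectured that the smallest such constant is
$$R(d,k)=(k+1)(d-k)+1,$$
one more than the dimension of the space of $k$-flats. The upper bound has since been proved. That proof, however, replaces the double wedges in the definition of depth by a much larger family of ranges, with $(k+1)(d-k)$ parameters instead of about $d$. One might therefore suspect that flats of depth $\Omega(n/d)$ always exist.

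This paper shows that they do not. We construct point sets proving that
$$R(d,k)\ge (k+1)\Bigl(d-5\sqrt{(k+1)^3d}\Bigr),$$
which determines $R(d,k)$ up to a factor $1+o(1)$ whenever $k=o(d^{1/3})$. We also prove that $R(d,1)=R(d,d-2)=2d-1$ for all $d\ge3$. We do not settle the whole conjecture: the exact value remains open for $2\le k\le d-3$.

After surveying earlier results (Section~\ref{prevsec}) and fixing definitions (Section~\ref{defsec}), we recall why the upper bound holds (Section~\ref{upsec}). We then reduce lower bounds to a question about sign changes of functions on a finite set (Section~\ref{lemsec}). We use this reduction for general $k$ (Section~\ref{ksec}), for lines (Section~\ref{linesec}), and for flats of codimension two (Section~\ref{cosec}). Open problems appear next to the results that suggest them.

\section{Previous Work}\label{prevsec}

For $k=0$, regression depth is halfspace depth, and $R(d,0)=d+1$ by Rado's center point theorem~\cite{Rado}. For hyperplanes, Amenta, Bern, Eppstein, and Teng~\cite{ABET} proved that $R(d,d-1)=d+1$. Bern and Eppstein~\cite{BE} proved that $R(d,k)$ is always finite, that $R(d,1)\le 2d-1$, and that $R(3,1)=5$. They expected their bound for lines to be tight in all dimensions, and outlined a possible construction without completing it.

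The bound $R(d,k)\le(k+1)(d-k)+1$ is the projective center point theorem of Karasev and Matschke~\cite{KM}. It also follows from the earlier work of Mizera~\cite{Miz} on tangent depth. We know of no matching construction with $0<k<d-1$ other than the one for lines in $\R^3$. More recent work has concerned partitions. Schnider and Sober\'on~\cite{SS} proved a Tverberg theorem for hyperplane regression depth, and Lopez and Sober\'on~\cite{LS} proved a version with tolerance. The halfspace depth of a flat, studied in~\cite{BMN,MP}, is a different quantity.

Our proofs use classical ideas from total positivity, though we prove everything that we need. Lemma~\ref{sign} is a form of the Gantmacher--Krein criterion for total nonnegativity~\cite{GK}. The proof of Lemma~\ref{block} is related to the Schoenberg--Whitney interlacing condition~\cite{SW} and to the noncrossing property of positroids~\cite{ARW}. Lemma~\ref{cone} is an argument in the style of $M$-matrix theory.

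\section{Definitions}\label{defsec}

We take the first $k$ coordinates of $\R^d$ to be the independent variables. An affine function is {\em vertical} if it depends only on these coordinates; constants are vertical. For a $k$-flat $F$, let $A(F)$ be the space of affine functions vanishing on $F$. It has dimension $d-k$, and codimension $k+1$ among all affine functions. The following is the double wedge definition of~\cite{BE}, written algebraically.

\begin{defn}
The {\bf regression depth} of $F$ is the minimum, over nonzero $f\in A(F)$ and nonzero vertical $g$, of the number of data points $p$ with $f(p)g(p)\le0$. We let $R(d,k)$ be the smallest number such that every set of $n$ points, for every $n$, has a $k$-flat of depth at least $n/R(d,k)$.
\end{defn}

We allow $A(F)$ to be any subspace of codimension $k+1$, so that the space of flats is compact. The added flats lie at infinity and have depth zero. A sufficiently small perturbation of a flat and of the data cannot increase the depth, since it preserves the strict inequalities $f(p)g(p)>0$. By compactness, our examples can therefore be perturbed into general position.

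\section{Deep $k$-Flats}\label{upsec}

The following theorem is not new. We include a short proof because our lower bounds are matched against it.

\begin{theorem}[\cite{KM,Miz}]\label{upper}
$R(d,k)\le(k+1)(d-k)+1$.
\end{theorem}

\begin{proof}
Let $D=(k+1)(d-k)$. Write the data as $(x_i,y_i)$, where $x_i\in\R^{k+1}$ lists the independent variables and a constant $1$. By the perturbation remark and compactness, we may assume that any $k+1$ of the $x_i$ are linearly independent. We may also assume that $k<n/(D+1)$, since otherwise a flat through $\min(n,k+1)$ data points is deep enough.

Suppose that every flat $y=Mx$ has depth less than $n/(D+1)$. Then every $M$ has a {\em witness} $(u,v)$, for which
$$\bigl(u\cdot(y_i-Mx_i)\bigr)(v\cdot x_i)>0$$
fails for fewer than $n/(D+1)$ indices. The same pair is a witness for all nearby matrices. When $M$ is large, take unit vectors with $M^Tu=-\|M\|v$. The inequality then fails for at most $k$ indices, so this is a witness, and it satisfies $u^TMv<0$.

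A partition of unity now gives a continuous vector field on a large ball of matrices, pointing inward on the boundary, whose value at $M$ is a convex combination of matrices $uv^T$ of witnesses for $M$. By Brouwer's theorem the field vanishes at some $M$. By Carath\'eodory's theorem, $0$ is a convex combination of at most $D+1$ such matrices. Some index $i$ satisfies all the corresponding inequalities, and taking the inner product with $(y_i-Mx_i)x_i^T$ gives $0>0$.
\end{proof}

\section{Nearly Vertical Functions}\label{lemsec}

From now on $1\le k\le d-2$. Our point sets consist of small groups of equal size, indexed by real numbers that we call {\em sites}.

\begin{defn}
A function $f$ on a finite set of sites is {\bf nearly vertical} if some polynomial $g$ of degree at most $k$ satisfies $fg>0$ at all sites but at most one. Equivalently, after one site is deleted, $f$ has no zeros and at most $k$ sign changes.
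\end{defn}

\begin{lemma}\label{shift}
Let $Z_1,\dots,Z_m$ be disjoint sets of consecutive sites. Let $g$ be a polynomial of degree at most $k$ with exactly one root, a simple one, in the convex hull of each $Z_i$. Suppose that $f$ has a constant nonzero sign on each $Z_i$, and that $fg>0$ at all other sites but at most one. Then $f$ is nearly vertical.
\end{lemma}

\begin{proof}
Move the root in $Z_i$ to just before or just after $Z_i$. One of these choices makes $fg>0$ on $Z_i$, and neither changes the sign of $g$ at any other site.
\end{proof}

The main difficulty in building examples is that a flat can gain depth by passing through several groups. The next lemma disposes of all such flats at the cost of two coordinates.

\begin{lemma}\label{sites}
Let $L$ be a space of functions on $N$ sites, spanned by the polynomials of degree at most $k+2$ and at most $d-k-2$ further functions. Suppose that every subspace of $L$ of codimension at most $k+1$ either has a common zero or contains a nearly vertical function. Then $R(d,k)\ge N$.
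\end{lemma}

\begin{proof}
Let the further functions be $\phi_1,\dots,\phi_{d-k-2}$, padding with zeros if necessary. Fix $m$. For small $\eta>0$, replace each site $t$ by a group of $m$ points
$$\bigl(s,s^2,\dots,s^{k+2},\phi_1(t),\dots,\phi_{d-k-2}(t)\bigr),$$
using distinct values $s\in(t,t+\eta)$. As $\eta\to0$ the group tends to a point $p_t$. We claim that for small $\eta$ every $k$-flat has depth at most $m+k$. Then $Nm/R(d,k)\le m+k$ for every $m$, which proves the lemma.

If the claim fails, there are flats $F_\eta$ of larger depth for a sequence $\eta\to0$, and we may assume that the spaces $A(F_\eta)$ converge to a space $A$. Evaluation at the points $p_t$ maps $A$ onto a subspace $H\subseteq L$ of codimension at most $k+1$.

Suppose first that $H$ contains a nearly vertical function. It comes from some $f\in A$, and the polynomial $g$ in the definition is a vertical function. Choose $f_\eta\in A(F_\eta)$ tending to $f$. For small $\eta$ we have $f_\eta g>0$ on all groups but one, so $F_\eta$ has depth at most $m$.

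Otherwise $H$ has a common zero $t$. The members of $A(F_\eta)$ that depend only on the first $k+2$ coordinates form a space of dimension at least $(d-k)+(k+3)-(d+1)=2$. We view them as polynomials in $s$ of degree at most $k+2$, and choose one, $f_\eta$, of unit norm with $f_\eta'(t)=0$. Along a subsequence, $f_\eta$ tends to a nonzero polynomial in $A$, which has a multiple root at $t$. Hence $f_\eta=q_\eta g_\eta$, where $q_\eta$ is a real monic quadratic whose two complex roots tend to $t$, and $g_\eta$ is nonzero of degree at most $k$. For small $\eta$, the product $f_\eta g_\eta=q_\eta g_\eta^2$ is positive at every data point outside the group of $t$, except at the roots of $g_\eta$. So $F_\eta$ has depth at most $m+k$. Both cases contradict the choice of $F_\eta$.
\end{proof}

\section{Point Sets Without Deep $k$-Flats}\label{ksec}

To approach the upper bound, almost every coordinate must account for $k+1$ sites. We use coordinates that are supported on only $k+1$ sites, with alternating signs. The $k$ sign changes of a vertical function will accommodate all but one of these sites, and the last will be deleted. A small number of auxiliary coordinates will ensure that this is always possible.

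Let $a=k+1$, and let $P$ and $Q$ be positive integers. Take $aPQ$ sites and divide them into {\em clusters} of $Q$ consecutive sites, numbered $1,\dots,aP$ from left to right. A {\em block} is a residue class of clusters modulo $P$, so it consists of $a$ clusters. The sign $\chi(x)=(-1)^{\lceil x/P\rceil}$ alternates along each block. For each block $B$ and each $j\le Q$, define the {\em spike} $e_{B,j}$ to equal $\chi(x)$ at the $j$th site of each cluster $x\in B$, and zero elsewhere. Let $L$ be spanned by the spikes, the indicator functions of the clusters, and the polynomials of degree less than $3a^2Q$.

Throughout this section, $H$ is a subspace of $L$ of codimension at most $a$, with no common zero and no nearly vertical function. We will show that no such $H$ exists.

Identify functions that are constant on each cluster with vectors in $\R^{aP}$. Let $V=H\cap\R^{aP}$ and $W=V^\perp$, so that $\dim W\le a$. For a subspace $U$ of $\R^{aP}$, the {\em rank} of a set of clusters is the dimension of the restriction of $U$ to that set. The set is {\em independent} if its rank equals its size, and a {\em basis} if both equal $\dim U$. A {\em loop} is a cluster at which all of $U$ vanishes.

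\begin{lemma}\label{sparse}
The space $W$ has dimension $a$, and each of its nonzero vectors has more than $2a^2$ nonzero coordinates.
\end{lemma}

\begin{proof}
Suppose not. If $\dim W<a$, let $S_0$ be empty. Otherwise let $S_0$ be the support of a nonzero vector of $W$, with $|S_0|\le2a^2$. Let $V_0$ consist of the vectors of $V$ vanishing on $S_0$, and let $S\supseteq S_0$ be the set of common zeros of $V_0$. Since $V_0$ has codimension at most $|S_0|+a$, we have $|S|\le3a^2$.

Let $\rho$ be the rank in $W$ of the complement of $S$. In both cases $\rho\le a-1$. Choose an independent set $J$ of $\rho$ clusters outside $S$. Then a vector of $V_0$ can be prescribed arbitrarily outside $S\cup J$.

Let $Z$ be the set of sites in the clusters of $S$. By polynomial interpolation, every function on $Z$ is the restriction of a member of $L$. The vectors of $\R^{aP}$ that vanish on $S$ span a $\rho$-dimensional subspace of $L/H$, so the restriction of $H$ to $Z$ has codimension at most $a-\rho$. Thus there is a set $J'\subseteq Z$ of at most $a-\rho$ sites such that a member of $H$ can be prescribed arbitrarily on $Z\setminus J'$.

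Let $g$ be the monic polynomial with one root in each cluster of $J$, and one root at each site of $J'$ but one (no such roots if $J'$ is empty). Its degree is at most $k$. Choose $c\in V_0$ with the sign of $g$ outside $S\cup J$, and $f\in H$ with the sign of $g$ on $Z\setminus J'$. Since $V_0$ has no common zero outside $S$ and $H$ has none at all, small perturbations make $c$ nonzero on $J$ and $f$ nonzero on $J'$. By Lemma~\ref{shift}, $c+\epsilon f\in H$ is nearly vertical for small $\epsilon>0$, a contradiction.
\end{proof}

In particular $W$ contains no unit vector, so $V$ has no common zero.

For a set $J$ of clusters, let $\tau_J(x)$ be the sign of $\prod_{z\in J}(x-z)$. If $J$ is independent for $W$, define
$$U_J=\{\tau_Jw: w\in W,\ w\text{ vanishes on }J\},$$
a space of dimension $a-|J|$. Products of vectors are taken coordinatewise.

\begin{lemma}\label{sign}
Let $Z$ be independent for $U_J$, with $|Z|=\dim U_J-1$, and let $u\in U_J$ vanish on $Z$. Then $\tau_Zu$ does not take both signs.
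\end{lemma}

\begin{proof}
Replacing $Z$ by $J\cup Z$, we may assume that $J$ is empty, so that $u\in W$ and $|Z|=k$. If $\tau_Zu$ takes both signs, some vector $c$ orthogonal to $u$ has the sign $\tau_Z$ outside $Z$. As $Z$ is independent, we can change the entries of $c$ on $Z$ to make it orthogonal to all of $W$. After a small perturbation within $V$, it has no zeros. By Lemma~\ref{shift} it is nearly vertical, a contradiction.
\end{proof}

We next find a block that is in good position with respect to one of the spaces $U_J$.

\begin{lemma}\label{block}
There are an independent set $J$ and a block $B$ disjoint from $J$ such that:
\begin{enumerate}
\item[(i)] no vector of $U_J$ has its first or last nonzero coordinate in $B$;
\item[(ii)] the clusters $z_1<\dots<z_q$ of $B$ that are not loops of $U_J$ form a basis, and $q=a-|J|\ge1$;
\item[(iii)] the signs $\epsilon_l=\chi(z_l)\tau_J(z_l)$ alternate.
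\end{enumerate}
\end{lemma}

\begin{proof}
We maintain an independent set $J$ and a set $I$ of $rP$ clusters, where $r=a-|J|\ge1$, with the following properties. The set $I$ is disjoint from $J$ and contains every non-loop of $U_J$. The blocks occur along $I$ in a periodic order, $r$ times each. Finally, $\chi\tau_J$ alternates along the clusters of each block in $I$. Initially $J$ is empty and $I$ contains all clusters. We order $I$ cyclically, call a set of cyclically consecutive clusters an {\em arc}, and measure ranks in $U_J$.

Suppose that, for some $1\le\rho<r$, an arc of length $\rho P$ has rank at most $\rho$. On average an arc of this length contains $\rho$ members of a fixed basis, so some such arc has rank at least $\rho$. Sliding an arc by one step changes its rank by at most one, so some such arc has rank exactly $\rho$. Remove it from $I$, and add $\rho$ independent clusters from it to $J$. This preserves our properties. Indeed, if two now consecutive clusters of a block lie on opposite sides of the removed arc, they have lost $\rho$ clusters of that block between them and gained $\rho$ members of $J$. Otherwise nothing between them has changed. Repeating this step, we reach a state in which
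\begin{equation}\label{irr}
\text{every arc of length $\rho P$, with $1\le\rho<r$, has rank at least $\rho+1$.}
\end{equation}

The first nonzero coordinates of vectors of $U_J$ occupy only $r$ positions, and so do the last. At most $2r+|J|\le2a$ blocks contain one of these positions or a member of $J$, and these blocks have at most $2a^2$ clusters in all. By Lemma~\ref{sparse}, some other block $B$ contains a non-loop. Let $y_1<\dots<y_r$ be its clusters in $I$. If $r=1$ we are done, so let $r\ge2$ and take indices modulo $r$. Let $y_i'$ be the first non-loop at or after $y_i$ in the cyclic order. By~(\ref{irr}), it comes before $y_{i+1}$.

We claim that $y'_1,\dots,y'_r$ form a basis. If not, let $C$ be a minimal dependent subset, so $|C|\ge2$. The vectors of $U_J$ that vanish on $C$ form a space $U'$ of dimension $r-|C|+1$. Choose a basis $J'$ of clusters for $U'$. Then $U'$ is spanned by vectors $u$ that vanish on all of $J'$ except one cluster $z$. For each $x\in C$, Lemma~\ref{sign} applies to such a $u$ with $Z=(C\setminus\{x\})\cup(J'\setminus\{z\})$. It follows that, if $u$ is nonzero at $y$ and $y^*$, the sign of $(y-x)(y^*-x)$ is the same for all $x\in C$. So $u$ is supported in a single gap between cyclically consecutive members of $C$.

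Consider the gap from $y'_i$ to $y'_{i+\delta}$, where $1\le\delta<r$. Its complement in $I$ contains every non-loop of the arc from $y_{i+\delta}$ to $y_i$, and so has rank at least $r-\delta+1$ by~(\ref{irr}). The vectors supported in this gap therefore form a space of dimension at most $\delta-1$. Summing over the gaps gives $\dim U'\le r-|C|$. This contradiction proves the claim.

Finally, add to $J$ every $y_i'$ that differs from $y_i$. These clusters are not in $B$. Property (i) passes to the smaller space, and (ii) follows from the claim. Between consecutive surviving clusters $y_i<y_{i'}$ we have added exactly $i'-i-1$ members to $J$, which gives (iii).
\end{proof}

Fix $J$ and $B$ as in Lemma~\ref{block}, and write $U=U_J$. Let $G_p$ be the set of clusters strictly between $z_p$ and $z_{p+1}$, where $G_0$ precedes $z_1$ and $G_q$ follows $z_q$. For $1\le i\le q$ define a sign vector
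$$\sigma_i=\begin{cases}
\epsilon_{p+1}&\text{on $G_p$, for $p<i$},\\
\epsilon_p&\text{on $G_p$, for $p\ge i$},\\
\epsilon_i&\text{at $z_i$},\\
-\epsilon_l&\text{at $z_l$, for $l\ne i$}.
\end{cases}$$
It can change sign only just before each $z_l$ with $l<i$ and just after each $z_l$ with $l>i$, so it has at most $q-1$ sign changes. Let $\ell_i\in U$ equal $\epsilon_i$ at $z_i$ and vanish at the other $z_l$. By Lemma~\ref{sign}, $\sigma_i\ell_i\ge0$.

\begin{lemma}\label{cone}
Let $u_1,\dots,u_q$ be nonzero vectors of $U$ with $\sigma_iu_i\ge0$. Then $\ell_1$ is a nonnegative combination of the $u_i$.
\end{lemma}

\begin{proof}
Call $u\in U$ {\em low} if $\epsilon_lu(z_l)\le0$ for every $l$. We first show that no nontrivial nonnegative combination $u=\sum\lambda_iu_i$ is low. Suppose that one is, and let $m$ be the least index with $\lambda_m>0$.

We prove by induction on $p=0,\dots,m-1$ that every $u_i$ with $\lambda_i>0$ vanishes on $G_p$ and at $z_{p+1}$. By the induction hypothesis these vectors vanish on everything before $G_p$, so $u$ is a nonpositive combination of the $\ell_l$ with $l>p$. It is also a nonnegative combination of the $u_i$ with $i>p$. On $G_p$, all these $\ell_l$ and $u_i$ are zero or have sign $\epsilon_{p+1}$. Hence every $u_i$ with $\lambda_i>0$ vanishes on $G_p$, and by Lemma~\ref{block}(i) it also vanishes at $z_{p+1}$.

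In particular $u_m$ vanishes up to and including $z_m$, so $u_m$ is itself low. The same argument, applied to $u_m$ alone and from right to left, shows that it vanishes from $z_m$ on. Thus $u_m=0$, a contradiction.

Since $\dim U=q$, there is a nontrivial relation $\lambda_0\ell_1=\sum\lambda_iu_i$ with $\lambda_0\ge0$. Consider the vector
$$u=\sum_{i\ge1,\ \lambda_i<0}|\lambda_i|u_i=\sum_{i\ge1,\ \lambda_i>0}\lambda_iu_i-\lambda_0\ell_1 .$$
The first expression shows that $\epsilon_lu(z_l)\le0$ when $\lambda_l\ge0$, and the second shows the same when $\lambda_l<0$. So $u$ is low, and therefore no $\lambda_i$ is negative. The zero vector is also low, so $\lambda_0\ne0$.
\end{proof}

\begin{theorem}\label{main}
For $1\le k\le d-2$,
$$R(d,k)\ge(k+1)\Bigl(d-5\sqrt{(k+1)^3d}\Bigr).$$
In particular, $R(d,k)=(1-o(1))\bigl((k+1)(d-k)+1\bigr)$ as $d\to\infty$ with $k=o(d^{1/3})$.
\end{theorem}

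\begin{proof}
We first complete the proof that $H$ cannot exist. Write $e_j=e_{B,j}$. Since $V$ has codimension $a$ in $\R^{aP}$, we have $L=H+\R^{aP}$. So there are vectors $c_j\in\R^{aP}$ with $c_j-e_j\in H$. Define linear functionals $s_j(u)=\langle c_j,\tau_Ju\rangle$ on $U$. The function $\sum_je_j$ is constant on clusters, equal to $\chi$ on $B$ and zero elsewhere, and it differs from $\sum_jc_j$ by a member of $V$. Therefore
$$\sum_js_j(\ell_1)=\sum_l\epsilon_l\,\ell_1(z_l)=1,$$
and we may fix $j$ with $s_j(\ell_1)>0$.

By Lemma~\ref{cone}, there is an $i$ such that $s_j(u)>0$ for every nonzero $u\in U$ with $\sigma_iu\ge0$. Then $s_j$ is interior to the dual of this cone, so it is a combination of the functionals $u\mapsto\sigma_i(x)u(x)$ with all coefficients positive. The coefficients of loops are arbitrary, and we make them larger than one. This gives a vector $c$ with the following properties: it has sign $\tau_J\sigma_i$ outside $J$, it has absolute value larger than one at the loops outside $J$, and $c-c_j$ is orthogonal to every vector of $W$ that vanishes on $J$. As $J$ is independent, we can change the entries of $c$ on $J$ so that $c-c_j\in V$. A small perturbation within $V$ makes these entries nonzero.

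Now consider $f=c-e_j\in H$. In the cluster $z_l$ with $l\ne i$, the nonzero value of $-e_j$ is $-\chi(z_l)=\tau_J(z_l)\sigma_i(z_l)$, which agrees in sign with $c$. In the clusters of $B$ that are loops, $c$ dominates the spike. So $f$ has sign $\tau_J\sigma_i$ outside $J$, except possibly at one site of $z_i$. This is the sign pattern of a polynomial of degree at most $|J|+q-1=k$ with one root in each cluster of $J$ and its other roots between clusters. Since $B$ is disjoint from $J$, the function $f$ is a nonzero constant on each cluster of $J$. By Lemma~\ref{shift}, $f$ is nearly vertical, contrary to the choice of $H$.

Lemma~\ref{sites} now shows that $R(d,k)\ge aPQ$ whenever
$$PQ+aP+3a^2Q\le d+1.$$
Let $\theta=\sqrt{a^3d}$. We may assume that $d>5\theta$, so that $\sqrt{d/a}>5a\ge10$. Take
$$Q=\bigl\lceil\sqrt{d/a}\,\bigr\rceil,\qquad P=\left\lfloor\frac{d-3a^2Q}{Q+a}\right\rfloor .$$
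Then $3a^2Q\le3.3\,\theta$, $aP\le ad/Q\le\theta$, and $Q+a\le2Q\le0.55\,\theta$. Hence
$$PQ\ge d-3a^2Q-(Q+a)-aP\ge d-5\theta>0,$$
which gives the stated bound. The last assertion follows from Theorem~\ref{upper}.
\end{proof}

The auxiliary coordinates in this construction carry no sites of their own, and when $k^3$ is comparable to $d$ they use up the available dimensions.

\begin{open}
Is $R(d,k)=\Theta(k(d-k))$ for all $1\le k\le d-2$? In particular, is $R(2k,k)=\Theta(k^2)$?
\end{open}

\section{Tight Bounds for Lines}\label{linesec}

For lines we can avoid all waste. As in the outline of Bern and Eppstein~\cite{BE}, our example has two families of $d-1$ groups and one further group. We first study a limiting form of it.

Given $h_1<\dots<h_b$, associate with each vector $(\beta_1,\dots,\beta_b,c,\gamma)\in\R^{b+2}$ the numbers
$$u_j=\beta_j,\qquad v_j=\beta_j+\gamma h_j-c,$$
and the sequence $z=(u_1,\dots,u_b,-v_1,\dots,-v_b)$. Call a sequence {\em sorted} if no nonpositive term precedes a nonnegative term. Call the vector {\em good} if one of the following open conditions holds:
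\begin{enumerate}
\item[(I)] $\gamma>0$, and $z$ is sorted after one term is deleted;
\item[(II)] $c<0$, and all terms of $z$ but at most one are negative;
\item[(III)] all $u_j$ and $v_j$ are positive.
\end{enumerate}

\begin{lemma}\label{good}
For every $b\ge1$, the $h_j$ can be chosen so that every subspace $H\subset\R^{b+2}$ of codimension two contains a good vector.
\end{lemma}

\begin{proof}
Suppose first that $\gamma=0$ on $H$, whatever the $h_j$ may be. Then $H$ is cut out by one further equation $\sum s_j\beta_j+\lambda c=0$. If all $s_j$ vanish, $(1,\dots,1,0,0)\in H$ has type (III). If $s_j\ne0$, set $c=-1$ and $\beta_l=-1/2$ for $l\ne j$, and solve for $\beta_j$. Since $u_j-v_j<0$, the resulting vector has type (II). We may therefore assume that $H$ contains a vector with $\gamma>0$. For $b=1$ any such vector has type (I).

Now suppose that $h_1,\dots,h_b$ have been chosen. By compactness there is a $K>0$ such that every subspace of codimension two contains a vector of type (II) or (III), or one of type (I) with $|c|<K\gamma$. Add a new index $0$ with $h_0<\min(h_1,-K)$, and note that $u_0-v_0=c-\gamma h_0$. Let $H$ have codimension two in the new space, and let $e_0$ be the unit vector of the coordinate $\beta_0$.

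If $e_0\in H$, we apply the induction hypothesis to $H/\R e_0$ and may then choose $\beta_0$ freely. For a vector of type (I) we have $u_0-v_0>0$, so we can make $u_0$ positive and give $v_0$ either sign. One of the two choices keeps the sequence sorted. For type (II) with $\gamma\le0$ we have $u_0-v_0<0$, and we choose $u_0<0<v_0$. For type (II) with $\gamma>0$, a large $\beta_0$ gives type (I). For type (III), a large $\beta_0$ again gives type (III).

Suppose that $e_0\notin H$. Let $E$ be the three-dimensional space on which $\gamma=0$ and $\beta_1=\dots=\beta_b$. For $\xi\in E$, write $u$ and $v$ for the common values of $u_j$ and $v_j$ with $j\ge1$. Then $u_0-v_0=u-v$. The space $H\cap E$ is nonzero, and the map $\xi\mapsto(u,v)$ is injective on it.

Assume that some $\xi\in H\cap E$ has $uv\ne0$, say with $u>0$. If $v>0$, deleting $u_0$ leaves $z$ sorted. If $v<0$, then $u_0-v_0>0$, so at most one term of $z$ is nonpositive. In either case, adding a small vector of $H$ with $\gamma>0$ gives type (I).

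Otherwise $H\cap E$ is spanned by a vector $\xi$ for which one of $u,v$ is positive and the other is zero. Then $H+E$ is the whole space. So $H$ contains a vector $\xi'$ with $\gamma=1$ and any prescribed differences among $\beta_1,\dots,\beta_b$. There are three cases, in each of which $\epsilon>0$ is small.
\begin{itemize}
\item If $u>0=v$, choose $\xi'$ with $\beta_1=\dots=\beta_b$. In $\xi+\epsilon\xi'$, the terms $u_1,\dots,u_b$ are positive, the terms $-v_1,\dots,-v_b$ strictly decrease, and at most one of $u_0,-v_0$ is nonpositive. This is type (I).
\item If $v>0=u$ and $v_0>0$, choose $\xi'$ with $\beta_1>\dots>\beta_b$. Then $\xi+\epsilon\xi'$ has type (I), as one sees by deleting $u_0$.
\item If $v>0=u$ and $v_0\le0$, then $u_0<0$. By adding a multiple of $\xi$ we can choose $\xi'$ with $\beta_0=\dots=\beta_b=\lambda$. If $\lambda<0$, all terms for $\xi+\epsilon\xi'$ except possibly $-v_0$ are negative, which is type (I). Let $\lambda\ge0$. The unit vector of the coordinate $c$ lies in $E$ and is not a multiple of $\xi$, so it is not in $H$. Hence the projection of $H$ to $(\beta_0,\dots,\beta_b)$ has codimension at most one, and some $\xi''\in H$ has all $\beta_j$ but at most one positive. In $\xi'+\epsilon\xi''$, all $u_j$ but at most one are positive and the terms $-v_0,\dots,-v_b$ strictly decrease. This too is type (I).\qedhere
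\end{itemize}
\end{proof}

\begin{theorem}\label{lines}
$R(d,1)=2d-1$ for every $d\ge3$.
\end{theorem}

\begin{proof}
Let $b=d-1$, and take $h_j$ from Lemma~\ref{good}. For a good vector, the extended sequence $(z,-\gamma)$ has the following property: after one term is deleted, either it or its negative is sorted. This property is open. By compactness, every subspace of codimension two still contains a vector with the property if we slightly perturb the $2b+1$ linear forms that make up the sequence.

For small $\epsilon>0$, take the $2b+1$ sites
$$t_j=-1+\epsilon h_j,\qquad t_j'=1+3\epsilon h_j\qquad(1\le j\le b),\qquad t_0=2.$$
Let $e_j$ equal $1$ at $t_j$, $-1$ at $t_j'$, and zero elsewhere. Let $L$ be spanned by the cubic polynomials and the $d-3$ functions $e_3,\dots,e_b$. Write a member of $L$ as
$$f(t)=\ell(t)+\epsilon^{-1}(t^2-1)(At+B)+\sum_j\mu_je_j(t),$$
where $\ell$ has degree at most one and $\mu_1=\mu_2=0$. Define
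$$\beta_j=\ell(-1)+2(A-B)h_j+\mu_j,\qquad c=\ell(1)+\ell(-1),\qquad\gamma=-8A-4B.$$
Since $h_1\ne h_2$, this is an invertible linear change of parameters. As $\epsilon\to0$ we have $f(t_j)\to u_j$ and $f(t_j')\to-v_j$, while $\frac43\epsilon f(t_0)\to-\gamma$.

So, for small $\epsilon$, every subspace of $L$ of codimension at most two contains a function whose values have the property above. If the subspace has no common zero, we can perturb this function so that it has no zeros. After one site is deleted it then has at most one sign change, so it is nearly vertical. Lemma~\ref{sites} gives $R(d,1)\ge2b+1=2d-1$, and Theorem~\ref{upper} gives equality.
\end{proof}

\section{Tight Bounds for $(d-2)$-Flats}\label{cosec}

In codimension two, the polynomials alone suffice. The example consists of $2d-1$ small groups on the moment curve.

\begin{theorem}\label{codim}
$R(d,d-2)=2d-1$ for every $d\ge3$.
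\end{theorem}

\begin{proof}
Let $k=d-2$. Take any $2k+3$ sites, and let $L$ consist of the polynomials of degree at most $k+2$. A subspace with no common zero contains a function $f$ with no zeros, and we claim that any such $f$ is nearly vertical.

The function $f$ has at most $k+2$ sign changes, and there is nothing to prove if it has at most $k$. If it has $k+1$, the sites fall into $k+2$ runs of constant sign. One run is a single site, and deleting it removes at least one sign change. If $f$ has $k+2$ sign changes, there are $k+1$ inner runs and two end runs. The inner runs contain at most $2k+1$ sites, so one of them is a single site, and deleting it removes two sign changes.

Lemma~\ref{sites} gives $R(d,d-2)\ge2k+3=2d-1$, and Theorem~\ref{upper} gives equality.
\end{proof}

Together with the known cases $k=0$ and $k=d-1$, Theorems~\ref{lines} and~\ref{codim} prove the Bern--Eppstein conjecture for every $k$ when $d\le4$. They also establish the case $k=1$ of the symmetry $R(d,k)=R(d,d-k-1)$, about which Bern and Eppstein asked separately. We have no analogue of Theorem~\ref{main} on the other side of this symmetry.

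\begin{open}
Is $R(d,d-b)=(1-o(1))\,bd$ for each fixed $b\ge3$?
\end{open}

\begin{open}
Is $R(5,2)=10$? This is the smallest unresolved case of the conjecture.
\end{open}

\begin{thebibliography}{99}

\bibitem{ABET}
N.~Amenta, M.~Bern, D.~Eppstein, and S.-H. Teng.
Regression depth and center points.
{\em Discrete \& Computational Geometry} 23:305--323, 2000.

\bibitem{ARW}
F.~Ardila, F.~Rinc\'on, and L.~Williams.
Positroids and non-crossing partitions.
{\em Trans. Amer. Math. Soc.} 368:337--363, 2016.

\bibitem{BE}
M.~Bern and D.~Eppstein.
Multivariate regression depth.
{\em Discrete \& Computational Geometry} 28:1--17, 2002, arXiv:cs/9912013.

\bibitem{BMN}
B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch.
Stabbing simplices by points and flats.
{\em Discrete \& Computational Geometry} 43:321--338, 2010.

\bibitem{GK}
F.~R. Gantmacher and M.~G. Krein.
{\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}.
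AMS Chelsea, revised edition, 2002.

\bibitem{KM}
R.~Karasev and B.~Matschke.
Projective center point and Tverberg theorems.
{\em Discrete \& Computational Geometry} 52:88--101, 2014, arXiv:1207.2204.

\bibitem{LS}
A.~Lopez and P.~Sober\'on.
Discrepancy theory, Tverberg's theorem, and regression depth.
arXiv:2609.24775, 2026.

\bibitem{MP}
A.~Magazinov and A.~P\'or.
An improvement on the Rado bound for the centerline depth.
arXiv:1603.01641, 2016.

\bibitem{Miz}
I.~Mizera.
On depth and deep points: a calculus.
{\em Annals of Statistics} 30:1681--1736, 2002.

\bibitem{Rado}
R.~Rado.
A theorem on general measure.
{\em J. London Math. Soc.} 21:291--300, 1946.

\bibitem{RH}
P.~J. Rousseeuw and M.~Hubert.
Regression depth.
{\em J. Amer. Statistical Assoc.} 94:388--402, 1999.

\bibitem{SS}
P.~Schnider and P.~Sober\'on.
Combinatorial depth measures for hyperplane arrangements.
{\em Proc. 39th Symp. Computational Geometry}, 2023, arXiv:2302.07768.

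\bibitem{SW}
I.~J. Schoenberg and A.~Whitney.
On P\'olya frequency functions III.
{\em Trans. Amer. Math. Soc.} 74:246--259, 1953.

\end{thebibliography}
\end{document}
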